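\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Gt}{\mathbf{G}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\bq}{/\!\!/}

\begin{document}

\title{A direct classification of rationally 4-periodic biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DeVito showed that a simply connected rationally elliptic space of dimension at least $6$ with $4$-periodic rational cohomology either has singly generated cohomology or is rationally $S^3\times S^3$, $\HP^m\times S^3$ or $\HP^m\times S^2$, and he classified the biquotients of the last two types. We give a simpler proof of these theorems. It uses no earlier classification of biquotients, and it needs no separate treatment of biquotients of dimension $6$ and $7$.
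\end{abstract}

\section{Introduction}

A biquotient is the orbit space of a free action on a compact Lie group by two-sided translations. Equivalently, it is the quotient of a compact Riemannian homogeneous space by a free isometric action. Biquotients supply most of the known examples of positive sectional curvature.

A space $X$ of dimension $n$ is \emph{rationally $4$-periodic} if, for some $e\in H^4(X;\Q)$, multiplication by $e$ from $H^i(X;\Q)$ to $H^{i+4}(X;\Q)$ is surjective for $0\le i<n-4$ and injective for $0<i\le n-4$. This condition arises in the work of Wilking \cite{Wi} and Kennard \cite{Ken} on positive curvature with symmetry. The following three theorems are due to DeVito \cite{DeV}. We write $\simeq_\Q$ for rational homotopy equivalence, and always take $m\ge1$.

\begin{theorem}\label{rattype}
Let $X$ be a simply connected, rationally elliptic CW complex of dimension $n\ge6$. If $H^*(X;\Q)$ is $4$-periodic and not singly generated, then $X$ has the rational homotopy type of exactly one of the spaces $\HP^m\times S^3$, $\HP^m\times S^2$, $S^3\times S^3$.
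\end{theorem}

For biquotients, the singly generated case is settled in \cite{KZ} and the case of $S^3\times S^3$ in \cite{DeV2}. The other two cases involve the manifolds
\[N^m=\Delta SU(2)\backslash SO(2m+3)/SO(2m+1),\qquad m\text{ odd},\]
where $SU(2)=Sp(1)$ acts on $\R^{2m+3}=\HH^{(m+1)/2}\oplus\R$ by left multiplication on the first summand.

\begin{theorem}\label{bclass}
Up to diffeomorphism and without repetition, the simply connected biquotients $M\simeq_\Q\HP^m\times S^3$ are the total spaces of

(1) two $S^3$ bundles over $\HP^m$ if $m\ge2$, and three if $m=1$;

(2) three $S^3$ bundles over $\Gt/SO(4)$, if $m=2$;

(3) two $S^3$ bundles over $N^m$, if $m\ge3$ is odd.
\end{theorem}

\begin{theorem}\label{cclass}
A simply connected biquotient $M\simeq_\Q\HP^m\times S^2$ is diffeomorphic to exactly one of the following:

(1) the total space of one of the two linear $\HP^m$ bundles over $S^2$;

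(2) $[\Gt/SO(4)]\times S^2$, if $m=2$;

(3) the total space of an $N^m$ bundle over $S^2$, if $m\ge3$ is odd.

\noindent The two manifolds in (1) are biquotients and are not homotopy equivalent. For each $m$, the biquotients in (3) fall into finitely many diffeomorphism types.
\end{theorem}

The proof in \cite{DeV}, the only one we know of, rests on several earlier classifications. These are Totaro's structure theorem \cite[Theorem 4.8]{To}, the list of Kapovitch and Ziller \cite{KZ}, Eschenburg's classification of free actions of maximal rank \cite{Es}, Onishchik's tables of transitive actions \cite{On}, and the classification of biquotients of dimension $6$ and $7$ \cite{DeV2}. We use none of them. The Lie theory we need consists of the degrees of the simple groups and the standard facts (L1)--(L4) below. As in \cite{DeV}, the last sentence of Theorem \ref{cclass} uses Sullivan's finiteness theorem.

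Three observations make this possible. First, rational homotopy groups bound the codimension of every orbit of a two-sided action. This bound and a single involution split off a factor $SU(2)$. Second, long root circles are all conjugate, which forces each factor of rank at least $2$ to act on one side only. The two relevant groups of rank $2$ are handled by elements of order $2$, $3$ and $4$. Third, the two linear $\HP^m$ bundles over $S^2$ are distinguished, for all $m$ at once, by the formula $Sq^2c_2=c_1c_2$.

We keep DeVito's overall plan of exhibiting $M$ as an associated bundle and then comparing characteristic classes. The orbit bound extends \cite[Lemma 1.4]{KZ}, which is credited there to Wilking and was also found by Totaro. Comparing degrees with small representations is a method of Onishchik, used also in \cite{KZ,To}. The actions found in Propositions \ref{ranktwo} and \ref{highrank} are known from \cite{Es,KZ}; what we add is a short derivation.

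Section \ref{back} contains the background and the proof of Theorem \ref{rattype}. Theorems \ref{bclass} and \ref{cclass} are proved in Sections \ref{S3} and \ref{S2}.

\section{Background}\label{back}

Cohomology has integer coefficients unless others are shown, and $\pi_*(X)_\Q=\pi_*(X)\otimes\Q$.

\subsection{Rational homotopy theory}

Let $X$ be simply connected and rationally elliptic, so that $H^*(X;\Q)$ and $\pi_*(X)_\Q$ are finite dimensional. Let $n$ be the top degree of $H^*(X;\Q)$. We use the following facts from \cite[Sections 32 and 38]{FHT}. The ring $H^*(X;\Q)$ satisfies Poincar\'e duality. We have $\chi(X)\ge0$, and $\chi(X)>0$ only if the odd Betti numbers vanish. The degrees of a homogeneous basis of $\pi_{\rm odd}(X)_\Q$ have sum at most $2n-1$.

Each of the three products in Theorem \ref{rattype} is formal, and its cohomology ring determines its rational homotopy type. Indeed, the ring is free apart from relations $e^{m+1}=0$ and $x^2=0$ on even generators. If $X$ has this ring, choose cocycles for the generators and primitives for the relations. These choices define a quasi-isomorphism from the Sullivan model of the product to the polynomial forms on $X$.

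The computation below includes cases due to Wilking \cite[Proposition 7.13]{Wi} and to Amann and Kennard (see \cite[Section 2.1]{DeV}). For $n=6$ it follows \cite{DeV}.

\begin{proof}[Proof of Theorem \ref{rattype}]
Put $A=H^*(X;\Q)$ and $b_i=\dim A^i$. If $A$ vanishes in degrees at least $6$, then $A^2=0$ by periodicity, and $A$ is singly generated by duality. So we may replace $n$ by the top degree of $A$, which preserves the hypotheses.

If $e=0$, then $A^i=0$ for $0<i\le n-4$ and for $4\le i<n$. Since $A$ is not singly generated, $n=6$ and $b_3>0$. Now $b_3$ is even and $\chi(X)=2-b_3\ge0$, so $A\cong H^*(S^3\times S^3;\Q)$.

If $e\ne0$, then $b_{n-4}=b_4=1$, so $e:A^i\to A^{i+4}$ is bijective for all $0\le i\le n-4$. Write $n=4m+\ell$ with $0\le\ell\le3$. Then $b_\ell=b_n=1$, so $\ell\neq1$. Also $b_{n-1}=b_1=0$.

Suppose $\ell=0$, so that $b_3=b_{n-1}=0$. Writing $xy=q(x,y)e$ defines a symmetric form $q$ on $A^2$, which is nondegenerate by duality. Associativity gives $q(x,x)y=q(x,y)x$. Hence either $A^2=0$ and $e$ generates $A$, or any $x$ with $q(x,x)\neq0$ generates $A$. Both are excluded.

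Suppose $\ell=3$. Then $b_2=b_{n-1}=0$, so $A\cong H^*(\HP^m\times S^3;\Q)$.

Suppose $\ell=2$. Then $\chi(X)=2m+2-mb_3$, and $b_3$ is even because the skew form $yze^{m-1}$ on $A^3$ is nondegenerate. If $b_3>0$, then $\chi(X)=0$, which forces $m=1$ and $b_3=4$. As $A^3$ has no nonzero decomposable elements, $\dim\pi_3(X)_\Q\ge4$. This is impossible since $12>2n-1$. So $b_3=0$. A generator $x$ of $A^2$ does not generate $A$, so $x^2=0$ and $A\cong H^*(\HP^m\times S^2;\Q)$.
\end{proof}

\subsection{Biquotients and Lie groups}

All Lie groups are compact. A homomorphism $f=(f_1,f_2):U\to G\times G$ gives the action $u\ast g=f_1(u)gf_2(u)^{-1}$. An element $u$ has a fixed point exactly when $f_1(u)$ and $f_2(u)$ are conjugate. Without changing the equivalence class of the action, we may conjugate $f_1$ or $f_2$, exchange them, or compose both with an automorphism of $G$. Note that
\begin{equation}\label{rank}
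\text{if $\rk U>\rk G$, then some circle in $U$ has a fixed point.}
\end{equation}
Indeed, we may assume that $f_1$ and $f_2$ send a maximal torus of $U$ into the same torus of $G$, and then $t\mapsto f_1(t)f_2(t)^{-1}$ has a kernel of positive dimension.

We call the action of a connected group \emph{effectively free} if it has finite kernel and every element with a fixed point acts trivially. Then no circle and no noncentral element has a fixed point.

Every simply connected biquotient is the quotient $G\bq U$ of an effectively free action, where $G$ is simply connected, $U$ is the product of a simply connected group $H$ and a torus, and \emph{$U$ is not transitive on any simple factor of $G$} \cite[Lemmas 3.1--3.3]{To}. This normalization is elementary: one passes to covers, and removes any factor on which $U$ is transitive by replacing $U$ with a stabilizer. We call such a presentation \emph{reduced}.

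For connected $U$ and $G$, let $\theta:U\to G$ be an orbit map. On rational homotopy groups it induces $\theta_*=(f_1)_*-(f_2)_*$.

\begin{proposition}\label{orbit}
Let $c$ be the sum of the degrees of a homogeneous basis of $\coker\theta_*$. Then every orbit has codimension at most $c$. In particular, if $\theta_*$ is onto, the action is transitive.
\end{proposition}

\begin{proof}
The rational cohomology rings of $U$ and $G$ are exterior algebras, and their spaces of indecomposables are dual to the rational homotopy groups. So there are generators of $H^*(G;\Q)$, of total degree $\dim G-c$, whose images under $\theta^*$ are linearly independent modulo decomposables. The product of these images is nonzero. All orbit maps are homotopic, and each factors through its orbit. Thus every orbit has nonzero cohomology in degree $\dim G-c$.
\end{proof}

The \emph{degrees} of $G$ are the integers $d$, counted with multiplicity, for which $\pi_{2d-1}(G)_\Q\ne0$. Their number is the rank, and $\dim G=\sum(2d-1)$. Each simple factor has the degree $2$ exactly once.

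\begin{table}[ht]
\centering
\begin{tabular}{|l|l||l|l|}
\hline
$SU(n)$ & $2,3,\dots,n$ & $F_4$ & $2,6,8,12$\\
$Sp(n)$, $Spin(2n+1)$ & $2,4,\dots,2n$ & $E_6$ & $2,5,6,8,9,12$\\
$Spin(2n)$, $n\ge4$ & $2,4,\dots,2n-2;\ n$ & $E_7$ & $2,6,8,10,12,14,18$\\
$\Gt$ & $2,6$ & $E_8$ & $2,8,12,14,18,20,24,30$\\
\hline
\end{tabular}
\caption{Degrees of the simple groups}
\end{table}

The \emph{index} of a homomorphism of simply connected simple groups is the integer by which it acts on $\pi_3=\Z$. It is positive unless the homomorphism is trivial. We use the following standard facts; see \cite{Dy,He}.

\begin{itemize}
\item[(L1)] Call the coroot $S^1\to G$ of a long root a \emph{long root circle}. All long root circles in a simple group are conjugate, and a homomorphism of index one sends long root circles to long root circles. The block inclusions $SU(j)\to SU(N)$, $Sp(j)\to Sp(N)$ and $Spin(j)\to Spin(N)$, $j\ge5$, have index one. So does $\Gt\to Spin(7)$.

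\item[(L2)] Homomorphisms from $SU(2)$ to $Sp(2)$ or to $\Gt$ are determined up to conjugacy by their indices, which are $0,1,2,10$ and $0,1,3,4,28$ respectively. In $\Gt$, all involutions are conjugate, and every connected subgroup locally isomorphic to $SU(2)^2$ is conjugate to $SO(4)$.

\item[(L3)] Let $K$ be simple of rank at least $2$, not of type $A$ or $D$, with top degree $k$. A nontrivial irreducible complex representation of $K$ of dimension at most $k+4$ is one of the following: the defining representation of $Sp(j)$ (dimension $k$, quaternionic type), the defining representation of $Spin(2j+1)$ or $\Gt$ (dimension $k+1$, real type), or the spin representation of $Spin(7)$ (dimension $8$, real type). Here $Sp(2)=Spin(5)$ belongs to both series.

\item[(L4)] Every automorphism of a simply connected simple group is the composite of an inner automorphism and a diagram automorphism. The fixed group of a diagram automorphism is simple, and its rank is the number of orbits on the nodes of the Dynkin diagram.
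\end{itemize}

\section{\texorpdfstring{Classification when $M\simeq_\Q\HP^m\times S^3$}{Classification when M is rationally HPm x S3}}\label{S3}

\subsection{Classification of actions}

So that the results apply in Section \ref{S2} as well, let $M=G\bq U\simeq_\Q\HP^m\times S^\ell$ be reduced, with $\ell=2$ or $3$. The space $\pi_*(M)_\Q$ has one generator in each of the degrees $3$, $4$ and $4m+3$, and a further one in degree $2$ if $\ell=2$. The homotopy sequence of $G\to M$ shows that $U=H\times T^{3-\ell}$. It also shows that, for the action of $H$,
\begin{equation}\label{ker}
\begin{gathered}
\ker\theta_*\text{ has one generator, in degree }3,\\
\coker\theta_*\text{ has two generators, in degrees $3$ and }4m+3.
\end{gathered}
\end{equation}
In particular $H$ and $G$ have equally many simple factors, and $\rk H=\rk G-1$.

\begin{proposition}\label{split}
One of the following holds.

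(a) $G$ and $H$ are simple, and $\theta_*=0$ on $\pi_3$.

(b) $G=G_1\times SU(2)$ with $G_1$ simple. The group $H$ acts effectively freely on $G_1$. On $SU(2)$ it acts either trivially or by conjugation through one of its two simple factors.
\end{proposition}

\begin{proof}
The action of $H$ on each simple factor of $G$ has its own cokernel, which is nonzero by Proposition \ref{orbit}. Since $\coker\theta_*$ maps onto the direct sum of these cokernels, $G$ has at most two simple factors. If it has one, \eqref{ker} gives (a). Otherwise $G=G_1\times F$, where $\pi_j(H)_\Q\to\pi_j(F)_\Q$ is zero for $j=3$ and onto for $j>3$.

If $H$ acts trivially on $F$, then $F$ has no degree above $2$, so $F=SU(2)$. Otherwise, let $L$ be the product of the $s\ge1$ simple factors of $H$ that act nontrivially on $F$. On each of them, the left and right homomorphisms to $F$ have the same index. Hence both homomorphisms $L\to F$ have finite kernel, and $\rk L\le\rk F$. Every degree of $F$ above $2$ occurs in $L$ with at least the same multiplicity, so $\rk L-s\ge\rk F-1$. It follows that $s=1$ and that $L$ and $F$ have the same degrees, hence the same dimension. Both homomorphisms are therefore isomorphisms.

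We may thus write the action as $x\ast g=xg\sigma(x)^{-1}$, with $\sigma$ a diagram automorphism of $F$. Proposition \ref{orbit}, applied to the orbit of $1$, gives $\dim F^\sigma\le3$. By (L4), $\sigma$ is transitive on the nodes of the diagram. So either $F=SU(2)$ and the action is conjugation, or $F=SU(3)$ and the action is equivalent to $x\ast g=xg\bar x^{-1}$.

Suppose $F=SU(3)$. Then $\rk H=\rk G_1+1$, so by \eqref{rank} some circle $C\subset H$ fixes a point of $G_1$. Its projection to $L=SU(3)$ is nontrivial, since otherwise $C$ would fix a point of $G$. So the projection contains an involution $x$. This involution is conjugate to the real matrix $\diag(-1,-1,1)$, and hence has a fixed point in $F$. An element of $C$ over $x$ is then noncentral and has a fixed point in $G$, a contradiction.

Thus $F=SU(2)$. Since $H$ fixes $1\in F$, it acts effectively freely on $G_1$.
\end{proof}

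Call an effectively free action of $H$ on a simple group $G$ \emph{admissible} if both groups are simply connected, $H$ has $s\in\{1,2\}$ simple factors, and the degrees of $H$ above $2$ are those of $G$ with one copy of $2m+2$ deleted. Then $\rk H=\rk G-2+s$, so every simple factor of $H$ has smaller rank than $G$. By \eqref{ker}, the action on $G$ in case (a) and the action on $G_1$ in case (b) are admissible. The next two propositions apply to any admissible action.

\begin{proposition}\label{ranktwo}
Suppose $\rk G=2$. If $s=1$, then $\theta_*\neq0$ on $\pi_3$. If $s=2$, then either $G=\Gt$ and $H$ acts on one side with image $SO(4)$, or $G=Sp(2)$ and, up to equivalence and the order of the factors of $H=Sp(1)^2$,
\[f(q,p)=\big(\diag(q,p),\,1\big)\quad\text{or}\quad f(q,p)=\big(\diag(q,q),\,\diag(p,1)\big).\]
\end{proposition}

\begin{proof}
The degrees show that $H=Sp(1)^s$ and that $G$ is $Sp(2)$ or $\Gt$. If $s=1$ and $\theta_*=0$ on $\pi_3$, then $f_1$ and $f_2$ are conjugate by (L2), so $H$ has a fixed point. We may therefore assume $s=2$.

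Let $G=\Gt$. As $G$ has trivial center, $\bar H=f(H)\subset G\times G$ acts freely; we regard $f_1,f_2$ as its projections. Let $E\cong\Z_2^2$ be the $2$-torsion of a maximal torus of $\bar H$. All involutions of $G$ are conjugate, so each element of $E$ lies in $\ker f_1$ or in $\ker f_2$. A group is not a union of two proper subgroups, so we may assume $f_2(E)=1$. Then $f_1$ is injective on $E$. Every nontrivial closed normal subgroup of $\bar H$ meets $E$ nontrivially, so $f_1$ identifies $\bar H$ with $SO(4)$. Now $\ker f_2$ contains $\diag(-1,-1,1,1)$, whose normal closure is $SO(4)$. Hence $f_2$ is trivial.

Let $G=Sp(2)$. By decomposing $\C^4$, one sees that a homomorphism $Sp(1)^2\to G$ is conjugate to one given on the maximal torus by
\[1,\quad\diag(z,1),\quad\diag(z^3,z),\quad\diag(z,z)\quad\text{or}\quad\diag(z,w),\]
possibly with $z$ and $w$ exchanged. Let $\omega\in S^1$ have order $3$. A diagonal matrix in $G$ whose cube is $1$ is determined up to conjugacy by its number of entries different from $1$. Let $l_1,l_2$ be these numbers for $f_1(\omega,1)$ and $f_1(1,\omega)$. The number for $f_1(\omega,\omega)$ is then $l_1+l_2\le2$. Define $r_1,r_2$ from $f_2$ in the same way. Freeness gives
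\[l_1\ne r_1,\qquad l_2\ne r_2,\qquad l_1+l_2\ne r_1+r_2.\]
Up to exchanging sides or factors, the only solutions $(l_1,l_2;r_1,r_2)$ are $(1,1;0,0)$ and $(2,0;0,1)$. The first gives the first action in the statement. In the second, $f_1=\diag(z,z)$, and $f_2$ is $\diag(w,1)$ or $\diag(w^3,w)$. The last possibility is excluded by $z=w=i$, since $\diag(i,i)$ and $\diag(-i,i)$ are conjugate.
\end{proof}

We write $V_2(\R^N)$ for the manifold of orthonormal $2$-frames in $\R^N$.

\begin{proposition}\label{highrank}
Suppose $\rk G\ge3$. Then $H=K$ or $H=K\times Sp(1)$, where $K$ is simple of rank at least $2$ and acts on one side only, with index one. Either $G/K=S^{4m+3}$, or $G=Spin(2m+3)$ and $G/K=V_2(\R^{2m+3})$. In the first case, every connected subgroup of $G\times G$ centralizing $f(K)$ acts linearly on the sphere.
\end{proposition}

\begin{proof}
Call a simple factor of $H$ \emph{large} if its rank is at least $2$. There is at least one, and every factor has a nontrivial homomorphism to $G$.

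Suppose $G$ is exceptional. It has neither degree $3$ nor degree $4$, so each large factor is exceptional. By rank such a factor is not $E_8$, so it has the degree $6$. This degree occurs at most once in $G$. Hence there is just one large factor, and it has rank $\rk G-1$. This leaves $E_6$ with $G=E_7$, and $E_7$ with $G=E_8$, which are excluded by the degrees $5$ and $6$ respectively. So $G$ is classical.

We next find a large factor $K$ with the following property:
\begin{equation}\label{one}
\text{every nontrivial $K\to G$ has index one and a centralizer of rank at most one.}
\end{equation}

Suppose $G=SU(N)$. Since the deleted degree is even, the largest odd $j\le N$ is a degree of some factor $K$. This factor has a nontrivial representation of dimension $N\le j+1$, which excludes $E_6$ and, for $j\ge5$, $Spin(2j)$. So $K=SU(n)$ with $j\le n<N$, that is, $K=SU(N-1)$. Its nontrivial homomorphisms to $G$ are conjugate to the block inclusion or its dual, so \eqref{one} holds.

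Now let $G$ be $Sp(r)$ or $Spin(N)$, $N\ge7$, with top degree $h$. No large factor has type $A$, since $3$ is not a degree of $G$. Nor is any factor $Spin(2j)$ with $j\ge4$: its degree $j$ is odd or repeated, which would force $G=Spin(2j)$, contrary to the rank. Let $K$ be a factor whose top degree $k$ is largest. Both $h$ and $h-2$ are degrees of $G$, so $k\ge h-2$. The defining representation of $G$ has dimension at most $h+2\le k+4$, so (L3) applies.

If $G=Sp(r)$, that dimension is $h\le k+2$, and summands of real type occur in pairs. Hence $K=Sp(r-1)$, every nontrivial homomorphism is conjugate to the block inclusion, and \eqref{one} holds.

If $G=Spin(N)$, summands of quaternionic type occur in pairs. Hence either $K=Spin(j)$ with $j\ge5$ odd and $N\le j+3$, or $K=\Gt$ with $N\le10$. A nontrivial representation of $K$ on $\R^N$ has exactly one nontrivial summand. That summand is the defining representation, or the spin representation of $Spin(5)$ or $Spin(7)$ on $\R^8$. The latter two come from block inclusions in $Spin(8)$ by triality, so the index is always one. The identity component of the centralizer in $SO(N)$ is $SO(i)$ with $i\le3$, or $Sp(1)$ for $Spin(5)$ on $\R^8$. Again \eqref{one} holds.

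If $K$ acted on both sides, a long root circle of $K$ would have a fixed point, by \eqref{one} and (L1). So we may assume that $K$ acts only on the right.

Suppose there is a second large factor $K'$. Then $\rk K\le\rk G-2$, so $G=Spin(N)$. The degrees of $K'$ above $2$ are at most $k$, and are among the degrees of $G$ left over by $K$.
\begin{itemize}
\item If $K=Spin(j)$, only $N/2$ is available. So $K'=Sp(2)$ and $N=8$, or $K'=\Gt$ and $N=12$.
\item If $K=\Gt$, only $4$ and $5$ are available. So $K'=Sp(2)$, $\rk G=4$ and $N\le9$.
\end{itemize}
The next irreducible representations of $Sp(2)$ and $\Gt$ after those in (L3) have dimensions $10$ and $14$. Hence, as above, every nontrivial homomorphism $K'\to G$ has index one. By \eqref{one}, $K'$ cannot act on the right, so it acts on the left. Then the diagonal of two long root circles in $K'\times K$ has a fixed point, a contradiction.

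Thus $H=K$ or $K\times Sp(1)$, and $\rk K=\rk G-1$. The homomorphisms found above give the spheres
\[\frac{SU(2m+2)}{SU(2m+1)},\quad\frac{Sp(m+1)}{Sp(m)},\quad\frac{Spin(4m+4)}{Spin(4m+3)},\quad\frac{Spin(7)}{\Gt}=S^7,\quad\frac{Spin(9)}{Spin(7)}=S^{15},\]
where the last uses the spin representation, and the Stiefel manifold $V_2(\R^{2m+3})$. On each sphere $G$ acts linearly. The centralizer of $K$ in $G$ is finite except in the first two cases, where its identity component acts by complex or quaternionic scalars.
\end{proof}

Let $Sp(1)$ act by left multiplication on $S^{4m+3}\subset\HH^{m+1}$ and, for odd $m$, on
\[W_m=V_2\big(\HH^{(m+1)/2}\oplus\R\big).\]
We call these free actions \emph{standard}. Their quotients are $\HP^m$ and $N^m$.

\begin{theorem}\label{structure}
Let $M=G\bq U\simeq_\Q\HP^m\times S^\ell$ be reduced. Then case (b) of Proposition \ref{split} holds, and the action of $H$ on $G_1$ is one of the following.

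(i) $G_1=\Gt$, $m=2$, and $H$ acts on one side with image $SO(4)$.

(ii) $H=K\times Sp(1)$, where $K$ acts on one side, and $G_1/K$ is $S^{4m+3}$, or $W_m$ with $m\ge3$ odd, with the standard action of $Sp(1)$. If it is the sphere, every circle in $G_1\times G_1$ centralizing the image of $H$ acts on it linearly.

\noindent In (ii), $K$ has rank one only if $m=1$. In that case the quotient of $G_1$ by the other factor is $S^7$ or $W_1$, with the standard action of $K$.
\end{theorem}

\begin{proof}
Propositions \ref{ranktwo} and \ref{highrank} show that $\theta_*\ne0$ on $\pi_3$ when $s=1$, which excludes case (a). So we apply them to $G_1$ with $s=2$.

If $G_1=Sp(2)$, let $K$ be the factor with parameter $p$. Then $G_1/K=S^7$, on which commuting circles act linearly, and both actions in Proposition \ref{ranktwo} induce the standard one. For the first action the two factors play symmetric roles. For the second, the quotient by the other factor is $SO(5)/SO(3)$, and $K$ acts on $\R^5$ as on $\HH\oplus\R$.

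It remains to identify the effectively free action of $Sp(1)$ on $G_1/K$ when $\rk G_1\ge3$. An element $\omega$ of order $3$ fixes a nonzero vector in every irreducible real representation of $Sp(1)$ other than $\HH$, since each of them has the weight $0$ or $3$. So on a sphere the action is standard.

On $V_2(\R^{2m+3})$ the group $Sp(1)$ acts through $SO(2m+3)$, because the connected centralizer of $K$ is a circle. The fixed space of $\omega$ in $\R^{2m+3}$ has dimension at most one. Hence $\R^{2m+3}=\HH^n\oplus Y$ with $Y$ irreducible of odd dimension. If $\dim Y\ge3$, then $-1$ fixes a frame and so acts trivially. Then $n=0$ and $\dim Y\ge7$, so $Y$ has the weights $0,\pm6$ and $\omega$ fixes a frame. This is impossible, so $Y=\R$ and $m=2n-1$.
\end{proof}

\subsection{Diffeomorphism classification}

We first record the cohomology of $N^m$, which is also computed in \cite[Section 3]{KZ}.

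\begin{proposition}\label{base}
Let $P$ be $S^{4m+3}$ or $W_m$, let $B=P/Sp(1)$, and let $u\in H^4(B)$ be the Euler class of $P\to B$. Then $B\simeq_\Q\HP^m$, and $B$ has the integral cohomology groups of $\HP^m$. The class $u$ generates $H^4(B)$, except that it is twice a generator when $P=W_1$. For $m\ge3$, the ring $H^*(N^m)$ is not generated by $H^4$.
\end{proposition}

\begin{proof}
The manifold $W_m$ is the unit tangent bundle of $S^{2m+2}$. It is $2m$-connected, and its only cohomology outside degrees $0$ and $4m+3$ is $\Z_2$ in degree $2m+2$. For either $P$, the classifying map $B\to\HP^\infty$ is thus an isomorphism on homology through degree $2m$. Poincar\'e duality gives the remaining groups. The Gysin sequence now yields $H^j(B)/uH^{j-4}(B)\cong H^j(P)$ for $4\mid j$, and all the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bclass}]
Here $U=H$. By Theorem \ref{structure}, $M$ is the unit sphere bundle of $\xi\oplus\R$ over $B=G_1\bq H$, where $\xi$ is either trivial of rank $3$ or associated to the adjoint representation of a factor $Sp(1)$ of $H$. Explicitly, with $Sp(1)$ acting on $S^3$ by conjugation, $M$ is one of
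\begin{itemize}
\item $\HP^m\times S^3$, $\ S^{4m+3}\times_{Sp(1)}S^3$, and, for $m=1$, $W_1\times_{Sp(1)}S^3$;
\item $[\Gt/SO(4)]\times S^3$ and the two bundles given by the two simple factors of $SO(4)$;
\item $N^m\times S^3$ and $W_m\times_{Sp(1)}S^3$, for odd $m\ge3$.
\end{itemize}
Note that $N^1\cong S^4$, by the second action in Proposition \ref{ranktwo}. Each listed manifold is a simply connected biquotient. It fibers, with a section, over a rational $\HP^m$, so it is rationally $\HP^m\times S^3$.

The three families are disjoint. Only in the second is $\pi_2(M)=\pi_2(B)$ nonzero. In the other two, the subring $H^{4*}(M)$ is isomorphic to $H^*(B)$, so Proposition \ref{base} separates them.

Within a family, we use the divisibility of $p_1(M)$ in $H^4(M)/\text{torsion}\cong H^4(B)/\text{torsion}\cong\Z$. This is a diffeomorphism invariant. Since $TM$ is stably the pullback of $TB\oplus\xi$, we have $p_1(M)=p_1(B)+p_1(\xi)$ modulo torsion. We compute these classes from weights \cite{BH}.

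Let $B=P/Sp(1)$, and put $\gamma=P\times_{Sp(1)}\HH$ and $\eta=P\times_{Sp(1)}\mathfrak{sp}(1)$. For a suitable sign of $u$, we have $p_1(\gamma)=2u$ and $p_1(\eta)=4u$. As in \cite[Section 3]{KZ}, view $P$ as a regular level set of an invariant map on $\HH^{m+1}$ or $\HH^{m+1}\oplus\R^2$. This shows that $TB\oplus\eta$ is stably $(m+1)\gamma$. Hence
\[p_1(B\times S^3)=2(m-1)u,\qquad p_1(P\times_{Sp(1)}S^3)=2(m+1)u.\]
For $m\ge2$ the divisibilities are $2(m-1)$ and $2(m+1)$. For $m=1$ the three manifolds have divisibilities $0$, $4$ and $8$.

Let $B=\Gt/SO(4)$. Denote the roots of $SO(4)$ by $\pm2a$ and $\pm2b$, so that the other roots of $\Gt$ are $\pm a\pm b$ and $\pm3a\pm b$. The ring $H^*(B;\Q)$ is $\Q[a^2,b^2]$ modulo the Weyl invariants of $\Gt$, which have degrees $2$ and $6$. The quadratic invariant is $3a^2+b^2$. So $b^2=-3a^2$ and $H^*(B;\Q)=\Q[a^2]/(a^6)$. Now $p_1(B)=20a^2+4b^2=8a^2$, while $p_1(\xi)$ is $0$, $4a^2$ or $4b^2$. Thus $p_1(M)$ is $8a^2$, $12a^2$ or $-4a^2$, and the three divisibilities differ.
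\end{proof}

\section{\texorpdfstring{Classification when $M\simeq_\Q\HP^m\times S^2$}{Classification when M is rationally HPm x S2}}\label{S2}

\subsection{Classification of actions}

Now $U=H\times S^1$. The passage from Theorem \ref{structure} to a bundle over $S^2$ follows \cite[Section 4.1]{DeV}.

\begin{proposition}\label{hopf}
Let $B=G_1\bq H$. Then $M\cong B\times_{S^1}S^3$, where the circle acts on $S^3$ by the Hopf action. Its action on $B$ is induced by a circle in $G_1\times G_1$ centralizing the image of $H$, or is trivial.
\end{proposition}

\begin{proof}
Suppose a factor of $H$ acts on $SU(2)$ by conjugation. The circle commutes with it, so acts trivially on $SU(2)$. Then $U$ fixes $1\in SU(2)$, and so acts effectively freely on $G_1$. This contradicts \eqref{rank}, because $\rk U=\rk G_1+1$.

So $G\bq H=B\times S^3$, and the circle acts diagonally and effectively freely. It fixes a point of $B$, since $\chi(B)=m+1\ne0$. Hence any element fixing a point of $S^3$ acts trivially on $B\times S^3$. After division by its kernel, the circle therefore acts freely and linearly on $S^3$. Such an action is equivalent to the Hopf action.
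\end{proof}

Thus $M$ is a $B$ bundle over $S^2$, and its clutching loop is the circle action on $B$.

\subsection{Partial diffeomorphism classification}

\begin{proposition}\label{steenrod}
Let $U(2)$ act diagonally on $S^{4m+3}\subset(\C^2)^{m+1}$, and on $S^3\subset\C^2$ by multiplication by the determinant. Then $E_m=(S^{4m+3}\times S^3)/U(2)$ is a biquotient and a linear $\HP^m$ bundle over $S^2$. It is not homotopy equivalent to $\HP^m\times S^2$.
\end{proposition}

\begin{proof}
The action is free and isometric. Dividing first by $SU(2)$ gives $E_m=\HP^m\times_{S^1}S^3$. The circle acts on $\HP^m$ through $Sp(m+1)/\{\pm1\}$, because the center of $U(2)$ commutes with $SU(2)$.

Let $c_1,c_2$ be the Chern classes of the principal $U(2)$ bundle over $E_m$. Then $c_1$ is the pullback of a generator of $H^2(S^2)$, and $c_2$ restricts to a generator of $H^4(\HP^m)$. By Wu's formula and the Leray--Hirsch theorem,
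\[Sq^2c_2=c_1c_2\neq0\quad\text{in }H^6(E_m;\Z_2).\]
On the other hand, $Sq^2$ vanishes on $H^4(\HP^m\times S^2;\Z_2)$, since this group is pulled back from $\HP^m$.
\end{proof}

For the remaining family we use the following theorem \cite[Theorem 13.1]{Su}; see also \cite{KT}.

\begin{theorem}[Sullivan]\label{sullivan}
Among closed, simply connected, formal manifolds of dimension at least $5$, only finitely many diffeomorphism types have a given integral cohomology ring and given Pontrjagin classes in that ring.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{cclass}]
We apply Proposition \ref{hopf} to each possibility in Theorem \ref{structure}.

If $B=\Gt/SO(4)$, the circle acts by left translations, because $SO(4)$ has finite centralizer in $\Gt$. The clutching loop lies in the simply connected group $\Gt$, so $M\cong B\times S^2$.

If $G_1/K=S^{4m+3}$, the circle acts linearly on the sphere and commutes with $Sp(1)$. The clutching loop lies in $Sp(m+1)/\{\pm1\}$, whose fundamental group is $\Z_2$. By Proposition \ref{steenrod}, the two resulting bundles are $\HP^m\times S^2$ and $E_m$, and they are not homotopy equivalent.

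Otherwise $B=N^m$ with $m\ge3$ odd. For $B=\HP^m$ or $N^m$, the Serre spectral sequence of $B\to M\to S^2$ is concentrated in even degrees. So restriction to the fiber is a ring isomorphism $H^{4*}(M)\to H^*(B)$, and $H^*(M)\cong H^*(B)\otimes H^*(S^2)$ as rings. The fiber has trivial normal bundle, so this isomorphism identifies the Pontrjagin classes of $M$ with those of $B$. Since $M$ is formal, Theorem \ref{sullivan} gives the finiteness in (3).

Finally, the three cases are disjoint. The ring $H^{4*}(M)$ separates (1) from (3) by Proposition \ref{base}, and $\pi_2(M)$ has torsion only in (2).
\end{proof}

\end{document}
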